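\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Forb}{Forb}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hf}{\mathcal{H}}

\title{Countable Vertex-colored Ultrahomogeneous\\ Oriented Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the countable vertex-colored ultrahomogeneous oriented graphs, addressing a question of Heinrich, Kaja, and Schweitzer. There are continuum many such graphs. We show that each of them is described by two ingredients. The first is an amalgamation class whose minimal forbidden subgraphs have explicitly bounded order. The second is a family of further forbidden subgraphs which, as in Henson's construction, is avoided by a suitable amalgamation rule. Conversely, every such pair yields an ultrahomogeneous graph. No restriction is placed on the color classes or on their number. Our main tool is a theorem on four vertices of a forbidden subgraph, which implies that large minimal forbidden subgraphs contain only connections that amalgamation can avoid.
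\end{abstract}

\section{Introduction}

A countable structure is \emph{ultrahomogeneous} if each isomorphism between two of its finite induced substructures is the restriction of an automorphism. By Fra\"iss\'e's theorem~\cite{Fra}, classifying such structures amounts to classifying amalgamation classes of finite structures. This was done for graphs by Lachlan and Woodrow~\cite{LW} and for tournaments by Lachlan~\cite{Lac}. For oriented graphs, Henson~\cite{Hen} observed that an arbitrary set of finite tournaments can be forbidden, because amalgamation never has to create an arc. This gives continuum many examples. Cherlin's classification~\cite{Che98} shows that only countably many others exist.

Much less is known in the presence of vertex colors. Cherlin~\cite{Che98} treats color classes that are tournaments, and Torrez\~ao de Souza and Truss~\cite{TT} treat colored partial orders. Edgeless color classes are handled by Jenkinson, Truss, and Seidel~\cite{JTS}, by Hamann~\cite{Ham}, and by Lockett and Truss~\cite{LT}. Further cases with two color classes are due to Rose~\cite{Ros}, Brenner and Heinrich~\cite{BH}, and Truss~\cite{Tru}. All these results restrict the color classes in advance.

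Finite vertex-colored ultrahomogeneous graphs were classified by Heinrich, Schneider, and Schweitzer~\cite{HSS} in the undirected case and by Heinrich, Kaja, and Schweitzer~\cite{HKS} in the oriented case. The latter authors ask for a classification of the countably infinite oriented ones and point out that their counting arguments do not transfer.

\paragraph*{Results.}
We give such a classification (Theorem~\ref{thm:main}). The countable vertex-colored ultrahomogeneous oriented graphs with finitely many colors are exactly the graphs described by the following data:
\begin{enumerate}
\item a \emph{core}, that is, an amalgamation class with finitely many minimal forbidden subgraphs, and
\item a \emph{Henson family} of additional forbidden subgraphs, that is, a family that can be avoided when amalgamating in the core by inspecting a single pair of vertices (Definition~\ref{def:henson}).
\end{enumerate}
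The forbidden subgraphs of the core can be taken to have at most $200N^2$ vertices. Here $N$ bounds the finite block sizes and the finite block numbers of the color classes (Section~\ref{sec:prelim}). If all color classes are infinite and primitive, then $N=1$ regardless of the number of colors. If in addition no two classes are matched, the description becomes particularly simple (Corollary~\ref{cor:primitive}). We also show that finitely many forbidden subgraphs suffice unless some color class is one of Henson's digraphs (Corollary~\ref{cor:finite}).

For a given number of colors and given $N$, a finite search produces all the cores that are needed. We do not list them by name, and we have not optimized the constants. The closest earlier result is that of Lockett and Truss~\cite{LT}, who for edgeless color classes reduce amalgamation to conditions on four classes. Descriptions by small forbidden structures together with Henson's construction are discussed for general binary structures by Cherlin~\cite[Chapter~18]{Che22}.

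\paragraph*{Techniques.}
We first show that fixing finitely many vertices creates no unexpected algebraic dependence and no unexpected disconnectedness (Theorems~\ref{thm:acl} and~\ref{thm:conn}). Here we use Cherlin's classification of the individual color classes, together with a dimension count on a grid of the kind familiar from stability theory. These results allow us to add to a forbidden subgraph a copy of one of its vertices that differs from the original in just one connection.

Our main tool is the four vertex theorem (Theorem~\ref{thm:four}). It shows that one such copy, suitably placed, prevents a connection in the forbidden subgraph from being forced by amalgamation. Duplicating vertices in amalgamation diagrams is a classical device~\cite{LW,Che98,LT}. We use it in a form that does not depend on the isomorphism types of the color classes, and so we need no case distinction over combinations of color classes.

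\section{Preliminaries}\label{sec:prelim}

\paragraph*{Graphs and types.}
All graphs are oriented and vertex-colored, all subgraphs are induced, and embeddings preserve colors. The \emph{type} $\zeta(u,v)$ of a pair of distinct vertices records their colors and whether $u\to v$, $v\to u$, or neither holds. For given colors there are at most three types. Each pair is of one of two \emph{kinds}, adjacent or non-adjacent. A \emph{$\mu$-clique} is a set all of whose pairs are of kind~$\mu$.

Two vertices outside a set $B$ \emph{agree on $B$} if they have the same color and the same type to each vertex of $B$. They are \emph{twins} in $F$ if they agree on all other vertices of $F$. We write $F-v$ and $F+d$ for deleting and adding a vertex. The graph $F[uv=\beta]$ is obtained from $F$ by changing the type of $(u,v)$ to $\beta$.

\paragraph*{Amalgamation.}
Let $\C$ be a class of finite graphs closed under isomorphisms and subgraphs. A \emph{constraint} of $\C$ is a minimal graph outside $\C$. An \emph{amalgamation problem} $(B,a_1,a_2)$ consists of two graphs $B+a_1$ and $B+a_2$ in $\C$, where $B$ may be empty. A \emph{solution} is a type for $(a_1,a_2)$ that makes $B+a_1+a_2$ a member of $\C$. If $a_1$ and $a_2$ agree on $B$, their identification also counts as a solution.

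The class $\C$ is an \emph{amalgamation class} if every problem has a solution. These classes are exactly the \emph{ages}, that is, the classes of finite subgraphs, of countable ultrahomogeneous graphs, and the age determines the graph~\cite{Fra}. Every problem involves finitely many colors, so we may and do assume that the set of colors is finite.

\paragraph*{Orbits and blocks.}
Throughout, $M$ is a countable ultrahomogeneous graph with age $\K$ and automorphism group $\Gamma$. Every embedding into $M$ of a subgraph of $F\in\K$ extends to $F$. For a finite set $B$, a \emph{$B$-orbit} is an orbit of the pointwise stabilizer $\Gamma_B$. Two vertices outside $B$ lie in the same $B$-orbit exactly if they agree on $B$. Each $B$-orbit induces a monochromatic ultrahomogeneous graph.

A \emph{congruence} of such a graph is an invariant equivalence relation other than equality and the full relation. It consists of equality and the pairs of one kind, and the other kind is then not transitive. Hence there is at most one congruence. If there is none, the graph is \emph{primitive}. The \emph{blocks} of a color class are the classes of its congruence, or its singletons if it is primitive. We write $[x]$ for the block of $x$. The group $\Gamma$ acts primitively on the blocks of each color class.

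Let $N$ be the least positive integer such that every finite block has at most $N$ vertices and the color classes with finitely many blocks have at most $N$ blocks in total.

\paragraph*{Links and algebraic closure.}
Two vertices $x,y$ are \emph{linked} if $[x]$ and $[y]$ have the same setwise stabilizer. Equivalently, any two pairs $(x_1,y_1),(x_2,y_2)$ of type $\zeta(x,y)$ satisfy $[x_1]=[x_2]\Leftrightarrow[y_1]=[y_2]$. Thus blocks and links are determined by the members of $\K$ with at most four vertices. Being linked depends only on the type, and it is an equivalence relation on every graph whose three-vertex subgraphs lie in $\K$. A vertex is \emph{loose} in $F$ if it is linked to no other vertex of $F$.

An \emph{atom} is a vertex or a block of $M$. For a finite set $C$ of atoms, $\Gamma_C$ is the group fixing each of them, and $\acl(C)$ is the finite set of atoms with a finite $\Gamma_C$-orbit. We use Neumann's lemma~\cite{Neu}: a finite set whose elements have infinite orbits can be moved off any given finite set.

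\paragraph*{Monochromatic graphs.}
\begin{theorem}[\cite{Che98}]\label{thm:cherlin}
A countable monochromatic ultrahomogeneous oriented graph is one of the following.
\begin{enumerate}
\item An edgeless graph $E_n$ with $n\le\omega$, or one of the tournaments $\overrightarrow{C_3}$, $\mathbb{Q}$, the local order $S(2)$, and the generic tournament.
\item An imprimitive graph: a wreath product $T\cdot E_n$ or $E_n\cdot T$ with a tournament $T$ from~1, a double cover $\widehat T$ of a one-vertex graph, of $\overrightarrow{C_3}$, of $\mathbb Q$, or of the generic tournament, a generic complete multipartite graph, or the semigeneric graph.
\item The graph $S(3)$, the generic partial order $\mathcal P$, its twisted version $\mathcal P(3)$, the generic graph $D_n$ omitting $E_{n+1}$ for $n\ge2$, or a \emph{Henson digraph}. The latter is the generic graph omitting a possibly empty set of tournaments with at least three vertices.
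\end{enumerate}
\end{theorem}

The graphs in~3 are the primitive graphs in which both kinds occur. The graph $S(3)$ is a countable dense subset of $\mathbb R/3\mathbb Z$ without two points at integer distance, where $x\to y$ if $y-x\in(0,1)$. In $\mathcal P$ and $\mathcal P(3)$, every infinite orbit of the stabilizer of a non-empty finite set induces a copy of $\mathcal P$. We need the following properties of the list.

\begin{lemma}\label{lem:list}
Let $Y$ be a graph from Theorem~\ref{thm:cherlin}.
\begin{enumerate}
\item[(a)] If $Y$ has infinitely many blocks, then no block is algebraic over finitely many other blocks of $Y$. If the blocks are infinite, then no vertex is algebraic over its block and finitely many other vertices of $Y$.
\end{enumerate}
Now suppose that $Y$ is listed in~3 and contains an infinite $\mu$-clique.
\begin{enumerate}
\item[(b)] For every pair not of kind $\mu$, some orbit of its pointwise stabilizer consists of common $\mu$-neighbors and is connected by pairs of kind $\mu$.
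\item[(c)] Unless $Y\cong S(3)$, the graph $Y$ is not a finite union of $\mu$-cliques.
\item[(d)] For each $s$, some vertex is joined by the other kind to all vertices of a $\mu$-clique of size $s$.
\item[(e)] Let $(x_i,z_i)_{i\ge1}$ be disjoint pairs of one type, not of kind $\mu$. Suppose that the types between entries with indices $i<j$ do not depend on $i$ and $j$, and that $\rho=\zeta(x_1,x_2)$ is of kind $\mu$. Then for every $m$ the graph obtained from the first $m$ pairs by successively adding a twin $y_i$ of each $x_i$, with $\zeta(x_i,y_i)=\rho$, embeds into $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If the blocks are infinite, every vertex of a finite subgraph can be given a twin in its own block. If there are infinitely many blocks, a vertex that is alone in its block can be given a twin in a new block. Repeating this yields infinite orbits.

(b) Common $\mu$-neighbors exist by primitivity. In $\mathcal P$ and $\mathcal P(3)$ any orbit of them works, and in $S(3)$ they form a tournament. In the other graphs take the common out-neighbors or the common non-neighbors. Any two of these have a common $\mu$-neighbor in the same orbit.

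(c) This is clear if $Y$ has an infinite clique of the other kind. Otherwise $Y$ is a Henson digraph with $\mu$ non-adjacency, or $D_n$ with $\mu$ adjacency. Then the pairs of the other kind realize every finite triangle-free graph, and these have unbounded chromatic number.

Part (d) is immediate from the definitions.

(e) In $S(3)$, $\mathcal P$, $\mathcal P(3)$, and $D_n$, every vertex of a finite subgraph can be given a twin of type $\rho$. For a Henson digraph it suffices to embed the tournaments of the new graph. If $\mu$ is non-adjacency, these contain at most one of $x_i,y_i$, and we map $y_i$ to $x_i$. Otherwise they cannot contain $z_i$ together with $x_i$ or $y_i$, and we map $x_i,y_i,z_i$ to $x_{2i},x_{2i+1},z_{2i}$.
\end{proof}

\section{Stabilizers of finite sets}

A $B$-orbit could in principle have structure that is invisible in its color class. In this section we exclude the two forms of such structure that would obstruct our arguments.

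\begin{lemma}\label{lem:cong}
Let $\theta$ be a congruence with infinitely many classes on a $B$-orbit $X$. Then two vertices of $X$ are $\theta$-related exactly if they lie in the same block.
\end{lemma}

\begin{proof}
Let $R$ be the color class containing $X$. Both kinds occur in $X$. If $R$ is imprimitive, then $X$ contains two vertices of one block and a vertex outside that block. So the kind that joins different blocks is not transitive on $X$, and the claim follows.

Suppose that $R$ is primitive. By Ramsey's theorem, $X$ contains a sequence as in Lemma~\ref{lem:list}(e) in which the pairs $(x_i,z_i)$ lie in distinct $\theta$-classes. Take $m>4^{|B|}$ and $y_1,\dots,y_m\in R$ as in that lemma. Some $g\in\Gamma$ satisfies $gx_i=y_i$ and $gz_i=z_i$ for all $i\le m$. We regard $\theta$ as equality together with one kind, so that it is transitive on both $X$ and $gX$.

Choose $i<j$ such that $y_i$ and $y_j$ agree on $B$. They also agree on $gB$ and on $x_i$. Hence some $h$ fixing $B\cup gB\cup\{x_i\}$ pointwise maps $y_i$ to $y_j$. The vertex $z=hz_i$ lies in $X\cap gX$. We have $z\mathrel\theta x_i\mathrel\theta z_i$ in $X$ and $z\mathrel\theta y_j\mathrel\theta z_j$ in $gX$. As $z,z_i,z_j\in X$, we obtain $z_i\mathrel\theta z_j$, a contradiction.
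\end{proof}

For a finite set $C_0$ of blocks, let $P(C_0)$ consist of all blocks and of the vertices lying in members of $C_0$.

\begin{lemma}\label{lem:geometry}
Let $A\subseteq P(C_0)$ be finite, let $C=C_0\cup A$, and let $e,p\in P(C_0)$.
\begin{enumerate}
\item (Exchange) If $e\in\acl(C,p)\setminus\acl(C)$, then $p\in\acl(C,e)$.
\item (Triviality) If $e\in\acl(C)\setminus\acl(C_0)$, then $e\in\acl(C_0,a)$ for some $a\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\textit{Exchange}): Suppose $p\notin\acl(C,e)$. Replace the blocks in $C$ by representative vertices to obtain a set $B$. By Neumann's lemma we can move $B$, first by $\Gamma_C$ and then by $\Gamma_{C,e}$, so that $e\notin\acl(B)$ and $p\notin\acl(B,e)$. Let $Y$ be the $B$-orbit of a vertex $y$ with $p=y$ or $p=[y]$. Let $f(y)$ be the finite $\Gamma_{B,p}$-orbit of $e$, and extend $f$ equivariantly to $Y$.

The map $f$ has infinitely many values. If $p$ is a vertex, then $Y$ lies in one block. In either case Lemma~\ref{lem:cong} shows that distinct conjugates of $p$ have distinct values. Thus $e$ lies in infinitely many values. By Neumann's lemma there are also infinitely many pairwise disjoint values. Having disjoint values and having distinct intersecting values are therefore the two kinds in $Y$, and $f$ is injective.

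Suppose that having intersecting values is a congruence. The values on one of its classes then cover an infinite set, on which the stabilizer of the class in $\Gamma_B$ is transitive. Neumann's lemma yields two disjoint values on this class, which is absurd. So either $Y$ is primitive, or disjointness defines its congruence and the classes are infinite. In both cases, using Lemma~\ref{lem:list}(d) in the first, some value meets more than $|f(y)|$ pairwise disjoint values. This is impossible.

(\textit{Triviality}): By exchange, algebraic closure over $C_0$ is a pregeometry on $P(C_0)$. Suppose that $A$ is minimal with $e\in\acl(C_0\cup A)$ and that $A=A_0\cup\{p,q\}$ has size $|A_0|+2$. Put $C'=C_0\cup A_0$. Choose conjugates $p_1,\dots,p_m$ of $p$ under $\Gamma_{C',q}$ that are independent over $C'\cup\{q\}$. By exchange, $q\notin\acl(C',p_1,\dots,p_m)$. So we can choose conjugates $q_1,\dots,q_m$ of $q$ over $C'\cup\{p_1,\dots,p_m\}$ that are independent over this set.

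Each $(p_i,q_j)$ is conjugate to $(p,q)$ over $C'$. Thus there is a conjugate $e_{ij}$ of $e$ over $C'$ such that each of $e_{ij},p_i,q_j$ is algebraic over $C'$ and the other two. By independence of the $p_i$ and $q_j$, the $m^2$ atoms $e_{ij}$ are distinct. They have rank at most $|A_0|+2m$ over $C_0$.

If $e$ is a block, put $C_1=\emptyset$, and otherwise put $C_1=\{[e]\}$. In the pregeometry on $P(C_1)$ the $e_{ij}$ are independent by Lemma~\ref{lem:list}(a). They lie in the closure of $C_0$ and at most $|A_0|+2m$ of the $e_{ij}$. Hence $m^2\le|C_0|+|A_0|+2m$, which fails for large $m$.
\end{proof}

\begin{theorem}\label{thm:acl}
Let $B$ be a finite set of vertices and let $x\notin B$ be a vertex.
\begin{enumerate}
\item If $[x]$ is infinite, then $x\notin\acl(B,[x])$.
\item If the color class of $x$ has infinitely many blocks, then $[x]\in\acl(B)$ exactly if $x$ is linked to a vertex of $B$.
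\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $e,e'\notin\acl(\emptyset)$ are algebraic over each other and that each is a block or a vertex of an infinite block. Then $\Gamma_e=\Gamma_{e'}$. Indeed, mutual algebraicity is an invariant equivalence relation with finite classes on the orbit of $e$, so it is equality there, and likewise for $e'$.

(\textit{Part 1}): Put $K=[x]$. We first show that $x\notin\acl(K,L)$ for every block $L$. Otherwise $L\notin\acl(K)$, and exchange gives $L\in\acl(x)$. Assign to $x$ the finite $\Gamma_x$-orbit of $L$. The resulting equivariant map on the color class of $x$ is not constant on blocks, so it is injective. Hence $K$ is algebraic over this orbit, and by triviality $K\in\acl(L)$. Thus $x$ and $L$ are algebraic over each other and $\Gamma_x=\Gamma_L$. But $\Gamma_L$ is a maximal subgroup of $\Gamma$, whereas $\Gamma_x<\Gamma_K<\Gamma$.

Next suppose that $x\in\acl(K,L,b)$ with $b\in L$ and $b\ne x$. By the previous paragraph and exchange, $b\in\acl(K,L,x)\setminus\acl(K,L)$. So $L$ is infinite and the situation is symmetric in $x$ and $b$. Assume that some $g\in\Gamma_x$ moves $L$. Then $gb\in\acl(x,gL)\subseteq\acl(K,L,gL,b)$. Triviality in $P(\{L,gL\})$ gives $gb\in\acl(L,gL,b)$ or $gb\in\acl(L,gL,K)$. The first contradicts Lemma~\ref{lem:list}(a). The second, by triviality in $P(\{gL\})$, contradicts the previous paragraph. Hence $b\in\acl(x)$. By symmetry $x\in\acl(b)$, so $\Gamma_x=\Gamma_b$. By Lemma~\ref{lem:list}(a), $b$ is not in the color class $R$ of $x$. Then $\Gamma_b$ has at most three orbits on $R$, while $\Gamma_x$ has four, a contradiction.

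Finally, suppose $x\in\acl(B,K)$ and let $C_0$ consist of $K$ and the blocks meeting $B$. Triviality in $P(C_0)$, then in $P(\{K,[b]\})$ for a suitable $b\in B$, and then in $P(\{K\})$ reduces this to one of the two cases just excluded.

(\textit{Part 2}): One direction is clear. Suppose $[x]\in\acl(B)$ and let $C_0$ consist of the blocks meeting $B$. If $[x]\notin\acl(C_0)$, then triviality and exchange give $b\in\acl(C_0,[x])\setminus\acl(C_0)$ for some $b\in B$. Then $[b]$ is infinite, and representing the blocks by vertices other than $b$ contradicts Part~1. So $[x]\in\acl(C_0)$. By triviality and exchange, $[x]$ and some $[b]$ are algebraic over each other, and thus $x$ and $b$ are linked.
\end{proof}

Let $R$ be an infinite primitive color class. A \emph{twin type} of $R$ is a type that occurs in every infinite $B$-orbit in $R$, for every finite $B$. The twin types are closed under reversal. They exist: otherwise each kind is missing from some infinite orbit, and we may assume that the two orbits share a vertex. By Theorem~\ref{thm:acl} their intersection is infinite, yet it contains no pair of either kind.

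\begin{theorem}\label{thm:conn}
Every infinite $B$-orbit in an infinite primitive color class is connected by twin types.
\end{theorem}

\begin{proof}
Let $X$ be a counterexample with $B$ minimal. The twin types then form one kind $\tau$, and the components of $X$ are the classes of a congruence. So they are $\tau$-cliques. By Lemma~\ref{lem:cong} there are finitely many, and each is infinite. By primitivity $B\ne\emptyset$, say $B=B_0\cup\{p\}$. The $B_0$-orbit $X_0\supseteq X$ is $\tau$-connected, and the other kind is not transitive on $X$. Hence $X_0$ is listed in Part~3 of Theorem~\ref{thm:cherlin}. Let $Y$ be the $B_0$-orbit of $p$. For $q\in Y$ let $X(q)\subseteq X_0$ be the corresponding conjugate of $X$.

\medskip\noindent\textbf{Case 1:} $X_0\cong S(3)$.
Then $X$ consists of two mutually non-adjacent tournaments, which are swapped by $\Gamma_B$. Let $\ell_1\neq\ell_2$ be their left end points on the circle $\mathbb R/3\mathbb Z$. Automorphisms of $S(3)$ extend to orientation-preserving homeomorphisms commuting with $t\mapsto t+1$. Since $\ell_1$ and $\ell_2$ are swapped, their difference is not an integer. Choose a vertex $x$ in the first component and a vertex $y$ in the second, neither at integer distance from $\ell_1$ or $\ell_2$.

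By ultrahomogeneity there are $g,h\in\Gamma_{B_0,x,y}$ that both move $\ell_1$ slightly forward, while $g$ moves $\ell_2$ slightly forward and $h$ moves it slightly backward. Comparing left end points shows that $(p,gp)$, $(gp,p)$, $(p,hp)$, and $(hp,p)$ lie in four different orbits of $\Gamma_{B_0,x,y}$. But all entries agree on $B_0\cup\{x,y\}$, and there are only three types.

\medskip\noindent\textbf{Case 2:} $X_0\not\cong S(3)$.
We claim that there is a finite $Y_0\subseteq Y$ with the following property. For each $q\in Y$ there is a $q_0\in Y_0$ and a $\Gamma_{B_0,q_0,q}$-invariant bijection between the components of $X(q_0)$ and those of $X(q)$.

We may assume that $Y$ is infinite. Let $W$ contain one vertex from each component of $X$, and let $Y_W$ be the $(B_0\cup W)$-orbit of $p$. No vertex of $W$ is linked to $p$. By Theorem~\ref{thm:acl}, the set $Y_W$ is infinite, and it meets infinitely many blocks if $Y$ does.

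If a tuple of vertices of $Y$ embeds into $Y_W$, then the components of the corresponding sets $X(q)$ have a common system of representatives. Two vertices of $X(q)\cap X(q')$ lie in one component of $X(q)$ exactly if they do so in $X(q')$. So whenever $\zeta(q,q')$ occurs in $Y_W$, intersection defines a bijection $\pi_{qq'}$ between the components. These bijections commute on every triple that embeds into $Y_W$.

If all types of $Y$ occur in $Y_W$, then any single vertex serves as $Y_0$. Otherwise $Y_W$ is an infinite $\mu$-clique and both kinds occur in $Y$. There are three possibilities.
\begin{itemize}
\item The other kind defines a congruence on $Y$. Take two vertices from different classes.
\item The kind $\mu$ defines a congruence on $Y$. It has finitely many classes, since otherwise Lemma~\ref{lem:cong} would put $Y_W$ into one block while $Y$ meets infinitely many. Take a vertex from each class.
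\item The graph $Y$ is primitive. Take $Y_0=\{q_0\}$ for any $q_0$. If $(q_0,q)$ is not of kind $\mu$, let $Z$ be the orbit from Lemma~\ref{lem:list}(b). For $z,z'\in Z$ joined by $\mu$, both $\{q_0,z,z'\}$ and $\{q,z,z'\}$ are edgeless or transitive tournaments, so they embed into $Y_W$. As $Z$ is connected, the composition of $\pi_{q_0z}$ and $\pi_{zq}$ does not depend on $z\in Z$. Hence it is invariant.
\end{itemize}
This proves the claim. Let $D$ consist of $B_0$, of $Y_0$, and of a vertex from each component of each $X(q_0)$ with $q_0\in Y_0$. For all $q\in Y$, the group $\Gamma_{D,q}$ fixes every component of $X(q)$. By Lemma~\ref{lem:list}(c), some $D$-orbit in $X_0$ contains a pair $x,y$ that is not of kind $\tau$. This type occurs in $X$, so $x,y\in X(q)$ for some $q\in Y$. Now $x$ and $y$ agree on $D\cup\{q\}$ but lie in different components of $X(q)$, a contradiction.
\end{proof}

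\section{Operations on marked graphs}

A vertex can be copied inside its block or into a new block. We use marks to record which of the two is intended.

In a \emph{marked graph}, some vertices are marked \emph{coarse} or \emph{fine}. A coarse mark is allowed only in a color class with infinitely many blocks, and a fine mark only in a color class with infinite blocks. A marked graph is \emph{admissible} if all its coarse vertices are loose. A type is \emph{admissible} for two marked vertices if both are fine or the type does not link them. Let $\K^*$ be the class of admissible marked graphs whose underlying graph is in $\K$. For marked vertices $u,v$ of an admissible graph $F$, put
\[S_F(u,v)=\{\beta : F[uv=\beta]\in\K^*\}.\]

The \emph{twin types} of a fine vertex are the types inside its block. Those of a coarse vertex are the types between different blocks of its color class if this class is imprimitive, and the twin types of the class if it is primitive. By Theorem~\ref{thm:acl}, marked vertices of an admissible subgraph of $M$ can be \emph{moved} while the rest of the subgraph is fixed. A coarse vertex can be made unlinked to any given finite set, and a fine vertex can be moved off any finite set within its block.

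\begin{lemma}\label{lem:basic}
Let $u,v$ be marked vertices of an admissible graph $F$.
\begin{enumerate}
\item If $F\in\K^*$, then \emph{doubling} $u$, that is, adding a twin with the same mark and any twin type to $u$, yields a member of $\K^*$.
\item If $F-u$ and $F-v$ are in $\K^*$, then $S_F(u,v)\ne\emptyset$.
\item Suppose that $F-u\subseteq M$ and that $u$ is coarse or linked to a vertex of $F-\{u,v\}$. Let $X$ be the set of vertices of $M$ that agree with $u$ on $F-\{u,v\}$ and have an admissible type to $v$. Then $X$ is connected by twin types. Adding two vertices of $X$ joined by a twin type to $F-u$, both with the mark of $u$, yields a member of $\K^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts~1 and~2 follow by moving marked vertices. Note that by Lemma~\ref{lem:list}(a), vertices in different blocks of a class with infinitely many blocks are not linked. This also gives the last sentence of Part~3.

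If $u$ is fine, then $X$ lies in one block. If $u$ is coarse in an imprimitive class, then $X$ is empty or meets infinitely many blocks. In both cases $X$ is connected. In the remaining case, $X$ is empty or an infinite orbit with at most one vertex removed. The orbit is connected by Theorem~\ref{thm:conn}, and a path through the removed vertex can be rerouted through a twin of that vertex.
\end{proof}

Fix colors and marks for an ordered pair of vertices. For admissible types we write $\alpha\preceq\beta$ if $F[uv=\beta]\in\K^*$ whenever $F\in\K^*$ and $(u,v)$ is such a pair in $F$ of type $\alpha$. This is a preorder, and we call the change from $\alpha$ to $\beta$ a \emph{weakening}. The type $\alpha$ is \emph{maximal} if $\alpha\preceq\beta$ implies $\beta\preceq\alpha$. For example, in a Henson digraph that omits some tournament, an arc can be weakened to a non-edge and is not maximal. In a linear order both types are maximal.

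Weakening does not change whether $u$ and $v$ are linked or lie in one block. This is clear if one of them is coarse, and otherwise it follows by doubling $u$ first.

\begin{lemma}\label{lem:force}
Let $(a,b)$ be a pair of marked vertices of $M$ of maximal type $\alpha$. There is a finite unmarked set $G$ of further vertices with $G+a+b\in\K^*$ and the following property. If $a^*$ and $b^*$ agree on $G$ with $a$ and $b$, respectively, and have an admissible type $\beta$, then $\beta\preceq\alpha$.
\end{lemma}

\begin{proof}
For each admissible $\beta$ with $\alpha\not\preceq\beta$, choose a graph witnessing this and embed it with the relevant pair at $(a,b)$. Let $G$ be the union of the images without $a$ and $b$. Then $\alpha\preceq\zeta(a^*,b^*)$, and $\alpha$ is maximal.
\end{proof}

An admissible graph $F$, possibly without marks, is \emph{critical at} a set of vertices if $F\notin\K$ but $F-v\in\K$ for each $v$ in the set. A vertex $u'\notin\{u,v\}$ is a \emph{near-twin of $u$ at $v$} if $u$ and $u'$ have the same mark, are joined by a twin type, and are twins in $F-v$. In this situation doubling shows that
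\begin{equation}\label{eq:dom}
F-\{u,v\}\in\K\quad\text{implies}\quad F-v\in\K .
\end{equation}

\begin{lemma}[Splitting]\label{lem:split}
Let $F$ be critical at $u,v,w$, where $u$ and $v$ are marked and $u$ is coarse or linked to a vertex outside $\{u,v,w\}$. Then there are $\alpha\notin S_F(u,v)$, $\beta\in S_F(u,v)$, and a twin type $\rho$ with the following property. Adding to $F[uv=\alpha]$ a near-twin $u'$ of $u$ at $v$ with $\zeta(u',v)=\beta$ and $\zeta(u,u')=\rho$ yields a graph $F'$ that is critical at $u,v,w$.
\end{lemma}

\begin{proof}
The set $S_F(u,v)$ is non-empty and does not contain $\zeta(u,v)$. Apply Lemma~\ref{lem:basic}(3) to $F-w$. The set $X$ contains a vertex whose type to $v$ lies outside $S_F(u,v)$ and one whose type lies inside. By connectivity, two such vertices are joined by a twin type. We use them as $u$ and $u'$. Then $F'-w\in\K$ by construction, $F'-u\cong F[uv=\beta]\in\K$, and $F'-v\in\K$ by~\eqref{eq:dom}. Finally, $F'$ contains $F[uv=\alpha]\notin\K$.
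\end{proof}

We say that $F'$ arises by \emph{splitting $u$ at $v$}. A splitting preserves criticality at one further vertex $w$ of our choice. The next section shows that preserving it at two has strong consequences.

\section{Large constraints}

\begin{theorem}[Four vertex theorem]\label{thm:four}
Let $F$ be critical at four marked vertices $a,x,b,c$. Suppose that $a$ has a near-twin $a'\notin\{b,c\}$ at $x$, and that each of $b$ and $c$ is coarse or linked to a vertex outside $\{a,b,c\}$. Then the type of $(a,b)$ is not maximal.
\end{theorem}

\begin{proof}
Suppose that $\alpha=\zeta(a,b)$ is maximal. We construct a copy $x'$ of $x$ such that neither $x$ nor $x'$ completes the forbidden graph, but a set forcing $\alpha$ cannot tell them apart.

\medskip\noindent\textbf{Step 1: Near-twins for $b$ and $c$.}
Alternately split $b$ at $c$ and $c$ at $b$, always with $w=a$. Each new vertex has the same type to $a$ and $a'$, so $a'$ remains a near-twin of $a$ at $x$. By~\eqref{eq:dom}, all graphs obtained are critical at $x$, and so they satisfy the hypotheses of the theorem. We claim that among them are graphs $F^-\subseteq F^+$ such that
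\begin{itemize}
\item $c$ has a near-twin $c'$ at $b$ in $F^-$,
\item $b$ has a near-twin $b'$ at $c$ in $F^+$, and
\item $S_{F^-}(x,b)=S_{F^+}(x,b)$.
\end{itemize}
The sets $S(b,c)$ decrease along the process and have one or two elements. Suppose that they become a singleton $\{\beta\}$. Then we split $b$ at $c$ and afterwards $c$ at $b$. The new vertices satisfy $\zeta(b,c')=\beta=\zeta(b',c)=\zeta(b',c')$, so $b'$ is still a near-twin of $b$. We take the resulting graph as both $F^-$ and $F^+$.

Otherwise only one type lies outside $S(b,c)$, and no splitting changes $\zeta(b,c)$. The graphs then form an increasing chain, along which the sets $S(x,b)$ decrease and so stabilize. Two suitable consecutive graphs prove the claim.

Put $S=S_{F^-}(x,b)$. It has one or two elements.

\medskip\noindent\textbf{Step 2: The vertex $x'$.}
Embed $F^+-b$ into $M$ and apply Lemma~\ref{lem:basic}(3) to the pair $(b,x)$. If $b$ is fine, the required linked vertex is $b'$. We obtain $b_1,b_2$, equal or joined by a twin type, that agree with $b$ on $F^+-\{b,x\}$ and satisfy $S=\{\zeta(x,b_1),\zeta(x,b_2)\}$. Let
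\[Y=(F^+-\{b,c,x\})\cup\{b_1,b_2\}.\]
Then $Y+x\in\K^*$. Moreover, $Y$ arises from $Y_0=F^+-\{a',b,c,x\}$ by doubling $a$ to obtain $a'$, doubling $b'$ to obtain $b_1$, and if necessary doubling $b_1$ to obtain $b_2$.

For the rest of this step we keep only the marks of $a,a',b',b_1,b_2,x$. Embed $Y_0$ into $M$ and choose $G$ for the pair $(a,b')$ by Lemma~\ref{lem:force}. Perform the doublings in $Y_0\cup G$. Then add $x$ with its types to $Y$, and move it so that $x\notin G$ and $(Y\cup G)+x$ is admissible. We thus have $Y\cup G\cup\{x\}\subseteq M$, where $a,a'$ agree on $G$ and so do $b',b_1,b_2$.

Now delete $a,b_1,b_2$ from this graph and recreate them by doubling, starting from $a'$ and $b'$. The result is in $\K$ and contains the same graph $Y\cup G$. So there is a vertex $x'$ of $M$ that agrees with $x$ on $(Y\cup G)-\{a,b_1,b_2\}$ and satisfies
\[\zeta(x',a)=\zeta(x,a'),\qquad \zeta(x',b_1)=\zeta(x',b_2)=\zeta(x,b').\]
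The last type is the type of $(x,b)$ in $F^-$. We have $x'\ne x$, since otherwise $a$ and $a'$ would be twins in $F^-$, which would then lie in $\K$. Give $x'$ the mark of $x$. If this mark is coarse, move $x'$ so that it is not linked to $x$.

\medskip\noindent\textbf{Step 3: Amalgamation.}
Let $H=F^-+x'$, where $x'$ agrees with $x$ on $F^--\{x,a\}$ and the types $\zeta(x',a)$ and $\zeta(x,x')$ are those from Step~2. This graph is admissible. The graph $H-x$ is in $\K$, since it arises from a copy of $F^--a$ by doubling $a'$. The graph $H-\{b,c\}$ is a subgraph of $Y+x+x'\subseteq M$. As $c'$ is a near-twin of $c$ at $b$ in $H$, we obtain $H-b\in\K$ from~\eqref{eq:dom}.

By Lemma~\ref{lem:basic}(2) there is a type $\delta\in S_H(x,b)\subseteq S$. Choose $i$ with $\zeta(x,b_i)=\delta$. The vertices $a,b,x,x'$ induce the same graph in $H[xb=\delta]$ as $a,b_i,x,x'$ do in $M$. Extend this to an embedding of $H[xb=\delta]$ into $M$, and let $C$ be the image of $F^--\{a,b,x\}$.

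The vertices $x$ and $x'$ agree on $C\cup G$. Choose $g\in\Gamma_{C\cup G}$ with $gx'=x$ and put $b^*=gb_i$. Then $C+x+a$ is a copy of $F^--b$, and $C+x+b^*$ is a copy of $F^--a$. Moreover, $b^*$ agrees with $b'$ on $G$. Moving $a$ or $b^*$ while fixing $C\cup G\cup\{x\}$, we may assume that they are distinct and have an admissible type $\beta$. Thus $F^-[ab=\beta]\in\K^*$, and $\beta\preceq\alpha$ by the choice of $G$. It follows that $F^-\in\K$, a contradiction.
\end{proof}

In a large critical graph, the pigeonhole principle supplies the near-twin.

\begin{lemma}\label{lem:star}
Let $F$ be critical at a vertex $a$ and at a set $V$ of at least eight further vertices. Suppose that all these vertices are marked and that each fine one is linked to a vertex outside $V\cup\{a\}$. Then $\zeta(a,v)$ is not maximal for some $v\in V$.
\end{lemma}

\begin{proof}
Fix $x\in V$. For each $w\in V\setminus\{x\}$, split $a$ at $x$ preserving criticality at $w$. In Lemma~\ref{lem:split} there are at most two choices for $(\alpha,\beta)$ and three for $\rho$. So two vertices $b,c\in V\setminus\{x\}$ yield the same graph. Theorem~\ref{thm:four} applies to it.
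\end{proof}

Put $t=20N+1$. A vertex $u$ of an unmarked graph $F$ is \emph{anchored} if there is a graph $\widehat F$ with the following properties:
\begin{itemize}
\item $\widehat F=F$, or $\widehat F=F+d$ with $d$ linked to $u$,
\item $u$ is not loose in $\widehat F$, and
\item $\widehat F$ is critical at $u$ and at $t$ further vertices of $F$.
\end{itemize}
Given an embedding of $F-u$ into $M$, a \emph{variant of $u$ at $v$} is a vertex of $M$ that agrees with $u$ on $F-\{u,v\}$. If $F\notin\K$, then variants at distinct vertices are distinct. For an anchored vertex $u$, at least $t-1>N$ of its variants with respect to $\widehat F$ lie in one block. So \emph{anchored vertices have infinite blocks}.

\begin{theorem}\label{thm:large}
Let $F$ be critical at $a$, at $b$, and at $t-1$ further vertices. Suppose that each of $a$ and $b$ is either loose and marked coarse, or anchored and marked fine. Then the type of $(a,b)$ is not maximal.
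\end{theorem}

\begin{proof}
Every three vertices of $F$ induce a member of $\K$, so being linked is an equivalence relation on $F$. Mark a vertex other than $a,b$ coarse if it is loose and its class has infinitely many blocks. Mark it fine if it is not loose and its block is infinite. For $u\in\{a,b\}$ let $\widehat F_u$ be the graph that anchors $u$ if $u$ is fine, and let $\widehat F_u=F$ otherwise. These graphs are admissible.

We first find a set $V_u$ to which Lemma~\ref{lem:star} applies in $\widehat F_u$. We can make it avoid $a$, $b$, and one more prescribed vertex. Indeed, $\widehat F_u$ is critical at $20N-1$ or more of the remaining vertices of $F$. Those that are not loose in $F$ have infinite blocks, by the argument with variants above. So the unmarked ones are loose and lie in classes with finitely many blocks, and there are at most $N$ of them. This leaves a set $W$ of at least $18$ marked vertices. From each class of two or more linked vertices of $\widehat F_u$ that is contained in $W\cup\{u\}$, discard one vertex of $W$. At least $(|W|-1)/2\ge8$ vertices remain, and they form $V_u$.

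Now weaken the pairs $(a,v)$ with $v\in V_a$ to maximal types, one at a time and simultaneously in $F$, $\widehat F_a$, and $\widehat F_b$. Subgraphs that are in $\K$ stay in $\K$, and links do not change. By Lemma~\ref{lem:star}, at the end $\widehat F_a$, and hence $F$, lies in $\K$. Stop just before $F$ enters $\K$. We obtain a weakened graph $F_1\notin\K$, a vertex $x\in V_a$, and a type $\beta_1\succeq\zeta(a,x)$ with $F_1[ax=\beta_1]\in\K$.

Proceed in the same way from $F_1$ with $b$, using a set $V_b$ that avoids $x$. We obtain a weakened graph $F_2\notin\K$, a vertex $c\in V_b$, and a type $\beta_2\succeq\zeta(b,c)$ with $F_2[bc=\beta_2]\in\K$. Since we only weakened, $F_2[ax=\beta_1]\in\K$ also holds.

Let $F_3$ arise from $F_2$ by doubling $a$ and $b$, with new vertices $a'$ and $b'$, and then weakening $(a',x)$ to $\beta_1$ and $(b',c)$ to $\beta_2$. The graphs $F_3-a$, $F_3-b$, $F_3-x$, and $F_3-c$ arise by doubling and weakening from $F_2[ax=\beta_1]$, $F_2[bc=\beta_2]$, $F_2-x$, and $F_2-c$, respectively. So $F_3$ is critical at $a,x,b,c$, and $a'$ is a near-twin of $a$ at $x$. If $b$ is fine, it is linked to $b'$. If $c$ is fine, it is linked to another vertex of $F$. Should this be $a$ or $b$, then that vertex is fine and $c$ is also linked to $a'$ or $b'$. The type of $(a,b)$ was never changed, and Theorem~\ref{thm:four} completes the proof.
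\end{proof}

It remains to determine which vertices of a constraint are anchored.

\begin{lemma}\label{lem:anchor}
Let $F$ be a constraint of $\K$ with more than $50N^2$ vertices. A vertex $u$ of $F$ is anchored in each of the following cases.
\begin{enumerate}
\item The vertex $u$ is not loose.
\item The color class of $u$ has finitely many blocks.
\item There is a graph $F+d$ with $d$ linked to $u$ such that $F-u+d\in\K$ and all subgraphs of $F+d$ with at most $50N^2$ vertices are in $\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
In Case~1 take $\widehat F=F$. For the other cases, embed $F-u$ into $M$ and suppose that a block $L$ contains variants of $u$ at $2t-1$ vertices. Then $L$ is infinite. Choose $d'\in L$ outside $F-u$ and distinct from these variants. At most two types occur inside $L$, so $t$ of the variants have the same type to $d'$. Giving $(u,d')$ this type yields a graph $F+d'$ that anchors $u$. In Case~2 such a block exists, since $50N^2/N\ge 2t-1$.

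In Case~3 we may assume that $u$ is loose. Embed $F-u+d$ into $M$. The vertices that agree with $u$ on $d$ lie in one block $L$, and $L$ avoids $F-u$. Let $W\subseteq F-u$ be minimal such that no vertex of $L$ agrees with $u$ on $W$. Then $W+u+d\notin\K$, so $|W|\ge50N^2-1\ge2t-1$. For each $v\in W$, some vertex of $L$ agrees with $u$ on $W-v$. If $W=F-u$, we are done.

Otherwise the construction above yields a graph $W+u+d'$ that is critical at $u$ and at $t$ vertices of $W$. It is also critical at $d'$, because $W+u$ is a proper subgraph of $F$. In this graph $u$ and $d'$ are linked to each other, so both are anchored. Mark them fine. Their type lies inside a block, so it can be weakened only to itself or to its reverse. By the symmetry of the pair it is maximal. This contradicts Theorem~\ref{thm:large}.
\end{proof}

\section{The countable ultrahomogeneous vertex-colored oriented graphs}

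A \emph{core} is an amalgamation class $\C$ with finitely many constraints. Links in members of $\C$ refer to the ultrahomogeneous graph with age $\C$. For $\Hf\subseteq\C$, let $\Forb_\C(\Hf)$ be the class of graphs in $\C$ that contain no member of $\Hf$.

\begin{definition}[Henson family]\label{def:henson}
Let $\C$ be a core and $\Hf\subseteq\C$. A vertex $u$ of $F\in\Hf$ is \emph{exchangeable} if it is loose and, whenever $F+d\in\C$ with $d$ linked to $u$, the graph $F-u+d$ contains a member of $\Hf$.

A pair $(u_1,u_2)$ of vertices of some $F\in\Hf$ \emph{threatens} the problem $(B,a_1,a_2)$ if, for both $i\in\{1,2\}$, the vertex $u_i$ has the color of $a_i$ and the following hold.
\begin{itemize}
\item If $a_i$ is linked to a vertex of $B$, then $u_i$ is not exchangeable.
\item Otherwise $u_i$ is linked to no vertex of $F-\{u_1,u_2\}$.
\end{itemize}
We call $\Hf$ a \emph{Henson family} if every amalgamation problem in $\C$ has a solution in $\C$ that is not the type of a threatening pair.
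\end{definition}

Exchangeable vertices account for blow-ups and matchings, where a constraint depends only on the block of a vertex. The Henson condition uses just a finite amount of information about $\Hf$: which types occur, and with which of the above properties at their two ends. If the constraints of $\C$ have at most $k$ vertices, it suffices to test problems with at most $4k$ vertices, since each of the three types that is not a solution is excluded by one constraint. The same bound applies when testing whether $\C$ is an amalgamation class.

\begin{theorem}\label{thm:main}
A class of finite oriented graphs with colors from a finite set is the age of a countable ultrahomogeneous graph $M$ if and only if it equals $\Forb_\C(\Hf)$ for a core $\C$ and a Henson family $\Hf$.

Moreover, $\C$ can be taken to be the class of graphs all of whose subgraphs with at most $200N^2$ vertices embed into $M$.
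\end{theorem}

\begin{proof}
($\Leftarrow$) Consider a problem $(B,a_1,a_2)$ in $\Forb_\C(\Hf)$ and choose a solution in $\C$ as in Definition~\ref{def:henson}. An identification is also a solution in $\Forb_\C(\Hf)$. So let the solution be a type, and suppose that $B+a_1+a_2$ contains some $F\in\Hf$. Then $F$ contains $a_1$ and $a_2$, but this pair does not threaten the problem. Hence some $a_i$ is linked to a vertex $d\in B$ and is exchangeable in $F$. Now $d\notin F$, and $F-a_i+d\subseteq B+a_{3-i}$ contains a member of $\Hf$, a contradiction.

\medskip
($\Rightarrow$) Put $k_1=50N^2$ and $k=4k_1$. Let $\C$ be the class in the statement, and let $\Hf$ consist of the constraints of $\K$ with more than $k$ vertices. Then $\K=\Forb_\C(\Hf)$. Let $(B,a_1,a_2)$ be a problem in $\C$.

For $B'\subseteq B$ with $|B'|<k$, let $\Sigma(B')$ be the set of solutions of $(B',a_1,a_2)$ in $\K$. This set is non-empty, has at most four elements, and decreases as $B'$ grows. Start with at most two vertices of $B$, including one linked to $a_i$ for each $i$ for which there is one. Enlarging this set at most three times by at most $k_1-2$ vertices, we obtain $B_0$ such that
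\begin{equation}\label{eq:stable}
\Sigma(B_0\cup B')=\Sigma(B_0)\quad\text{for all $B'\subseteq B$ with $|B'|\le k_1-2$.}
\end{equation}
All sets involved have fewer than $k$ vertices.

Mark $a_i$ coarse if it is linked to no vertex of $B$ and its class has infinitely many blocks. Otherwise mark it fine if its block is infinite. If both vertices are marked, Lemma~\ref{lem:basic}(2) and weakening give a maximal admissible type $\sigma\in\Sigma(B_0)$. If not, choose any $\sigma\in\Sigma(B_0)$. If $\sigma$ is the identification, then $a_1$ and $a_2$ agree on $B$ by~\eqref{eq:stable}, and we are done with this problem. So assume that $\sigma$ is a type.

\medskip\noindent\textbf{Claim:} No constraint $F$ of $\K$ with more than $k_1$ vertices has a pair $(u_1,u_2)$ of type $\sigma$ such that, for both $i$, one of the following holds:
\begin{itemize}
\item $a_i$ is linked to a vertex of $B$ and $u_i$ is anchored, or
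\item $a_i$ is linked to no vertex of $B$ and $u_i$ is linked to no vertex of $F-\{u_1,u_2\}$.
\end{itemize}

\noindent\textit{Proof of the claim.} Suppose that there is such a pair. If $a_i$ is not coarse, then $u_i$ is anchored, by assumption or by Lemma~\ref{lem:anchor}(2). Its block is then infinite, so $a_i$ is fine. Hence both $a_1$ and $a_2$ are marked, and $\sigma$ is admissible and maximal. If $a_i$ is coarse, then $u_i$ is loose in $F$. Giving $u_i$ the mark of $a_i$, we contradict Theorem~\ref{thm:large}.\hfill$\lrcorner$

\medskip
We show that $Y=B+a_1+a_2$ with type $\sigma$ lies in $\C$. By~\eqref{eq:stable}, all its subgraphs with at most $k_1$ vertices are in $\K$. Suppose that $Y$ contains a constraint $F$ of $\K$ with at most $k$ vertices. Then $F$ contains $a_1$ and $a_2$ and has more than $k_1$ vertices. Let $a_i$ be linked to $d\in B$. If $d\in F$, then $a_i$ is anchored in $F$ by Lemma~\ref{lem:anchor}(1). Otherwise $F-a_i+d$ is a subgraph of $B+a_{3-i}$ with at most $k$ vertices, and $a_i$ is anchored by Lemma~\ref{lem:anchor}(3). This contradicts the claim.

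Thus $\C$ is a core. It has the same small members as $\K$ and hence the same blocks and links. A vertex of $F\in\Hf$ that is not exchangeable satisfies Case~1 or Case~3 of Lemma~\ref{lem:anchor} and so is anchored. By the claim, no threatening pair has type $\sigma$. Therefore $\Hf$ is a Henson family.
\end{proof}

Two infinite primitive color classes contain linked vertices exactly if they are joined by an invariant perfect matching. Without such matchings, the Henson family can be chosen freely once a set of types has been reserved for amalgamation.

\begin{corollary}\label{cor:primitive}
Let $\C$ be a core and let $D$ be a set of types that contains a solution of every problem in $\C$. For every set $\Hf\subseteq\C$ of graphs without pairs of a type in $D$, the class $\Forb_\C(\Hf)$ is the age of an ultrahomogeneous graph.

Every countable ultrahomogeneous graph whose color classes are infinite, primitive, and pairwise unmatched arises in this way from a core whose constraints have at most $40$ vertices.
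\end{corollary}

\begin{proof}
The first part is immediate. For the second, no two distinct vertices are linked, so we mark all vertices coarse. No vertices are discarded in the proof of Theorem~\ref{thm:large}, and nine vertices besides $a$ and $b$ suffice there. Lemma~\ref{lem:anchor} is not needed. So the proof of Theorem~\ref{thm:main} works with $k_1=10$, and we let $D$ be the set of maximal types.
\end{proof}

\begin{example}
Let $\C$ be the class of all oriented graphs with $m$ colors and let $D$ consist of the non-adjacent types. Then any set of colored tournaments can be forbidden.

For an example with orders, let $\C$ consist of the graphs with colors $1,\dots,m$ that admit a linear order as follows. Inside a color class the arcs follow the order. If $u$ has a smaller color than $v$, then $v\to u$ holds exactly if $v<u$. The constraints of $\C$ have at most three vertices. By amalgamating the orders, we can always avoid an arc from a smaller to a larger color. So we may forbid any set of transitive tournaments whose colors increase strictly along the arcs.
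\end{example}

\begin{corollary}\label{cor:finite}
If no color class of $M$ is a Henson digraph, then $\K$ has finitely many constraints. In particular, there are only countably many such graphs with finitely many colors.
\end{corollary}

\begin{proof}
Let $F$ be a constraint with more than $50N^2$ vertices. By Lemma~\ref{lem:anchor}, each vertex of $F$ can be marked as in Theorem~\ref{thm:large}. So no pair has a maximal type. Consider two vertices with the same color and mark.

If their class is edgeless, a tournament, or imprimitive, weakening can at most reverse their type, which is therefore maximal. In $S(3)$, $\mathcal P$, and $\mathcal P(3)$, every type is forced by suitable further vertices and so is maximal. In $D_n$ an arc cannot always be deleted, so arcs are maximal. Hence $F$ has at most $n$ vertices in a class $D_n$ and at most two in any other class. This bounds the order of $F$.
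\end{proof}

\section{Further research}
The graph $S(2)$ has constraints on four vertices all of whose pairs have maximal type. It would be interesting to know whether, for infinite primitive color classes, four is the correct replacement for the bound in Corollary~\ref{cor:primitive}. A positive answer would bring an explicit list of cores within reach.

It is also natural to allow more than three types between two color classes. In the four vertex theorem, the restriction enters only through the fact that the sets $S(b,c)$ and $S(x,b)$ are small: they have at most two elements, and two elements leave only one other type. Removing it would be a step towards a classification of all countable ultrahomogeneous binary structures.

\end{document}
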